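\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[A curvature estimate and entire graphs of mixed type]{A curvature
estimate for maximal hypersurfaces and zero mean curvature entire graphs
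of mixed type in Lorentz-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the theorem of Calabi and Cheng-Yau, a space-like zero mean curvature
entire graph in Lorentz-Minkowski space $\R^{n+1}_1$ is a hyperplane.
We prove a local curvature estimate that implies this theorem and does
not deteriorate as the hypersurface becomes light-like. In particular,
every space-like solution $u$ of the maximal surface equation on a ball
of radius $R$ satisfies $|D^2u|\le C_n/R$ at the center, where $C_n$
depends only on the dimension. It follows that area maximizing
hypersurfaces are of class $C^{1,1}$, also along their light rays, and
this is optimal. It also follows that a zero mean curvature entire graph
with one space-like point is either a hyperplane or changes its causal
type at a non-degenerate light-like point. This answers a question of
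Akamine, Honda, Umehara and Yamada in all dimensions. Finally, we show
that $\R^3_1$ contains no zero mean curvature entire graph of mixed type
over a time-like plane, which answers a question of Komatsu and Umehara.
\end{abstract}
\maketitle

\section*{Introduction}

The graph $t=u(x)$ of a function on a domain of $\R^n$ ($n\ge2$) has zero
mean curvature in Lorentz-Minkowski space $(\R^{n+1}_1;t,x)$ if
\begin{equation}\label{eq:zmc}
 (1-|Du|^2)\sum_{i}u_{ii}+\sum_{i,j}u_iu_ju_{ij}=0 .
\end{equation}
It is space-like, light-like or time-like according as $B:=1-|Du|^2$ is
positive, zero or negative. Calabi \cite{C} (for $n\le4$) and Cheng and
Yau \cite{CY} proved that entire solutions with $B>0$ are affine. There
are other entire solutions if $B$ may change sign. For $n=2$, Kobayashi
\cite{K} found
$$
 u=x_1\tanh x_2,\qquad u=\log(\cosh x_1/\cosh x_2),
$$
and Fujimori, Kawakami, Kokubu, Rossman, Umehara and Yamada \cite{FKKRUY}
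constructed families of such graphs of {\it mixed type} with arbitrarily
many parameters. See \cite{KU} for an example outside those families.

A light-like point is called {\it non-degenerate} if $DB\ne0$ there.
Akamine, Umehara and Yamada \cite{AUY} showed that for $n=2$, a
non-affine entire $C^3$-solution with a space-like point must have a
non-degenerate light-like point. Their proof uses Calabi's duality with
minimal surfaces in $\R^3$, which is special to $n=2$. For general $n$,
Akamine, Honda, Umehara and Yamada \cite{AHUY} proved that entire
$C^4$-solutions with $B\ge0$ are affine, and asked whether the theorem of
\cite{AUY} holds for $n\ge3$. The space-like part of a graph of mixed
type is neither complete nor closed. The method of Cheng and Yau controls
the curvature by the intrinsic or the Lorentzian distance to the boundary,
and these distances carry little information where $B$ is small.

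We prove an estimate that remains effective there. Let $M^n$ be a
space-like maximal hypersurface with first fundamental form $ds^2$ and
second fundamental form $A$, and let $\nu\ge1$ be the time component of
its unit normal. Let $d(p)$ be the distance from $p$ to the ideal
boundary of $M^n$ in the conformal metric $\nu^2ds^2$. Our main result
(Theorem \ref{thm:main}) is the inequality
\begin{equation}\label{eq:main}
 \frac{|A|}{\nu}\le\frac{C_n}{d},
\end{equation}
where $C_n$ depends only on $n$. For $n=2$, the metric $\nu^2ds^2$ is the
one by which weak completeness is defined in \cite{UY,FKKRUY}. In that
case \eqref{eq:main} is a classical consequence of the Weierstrass
representation and the Schwarz lemma (cf.~\cite{O}). To our knowledge
it is new for $n\ge3$. It has the following consequences.
\begin{itemize}
\item {\it A maximal hypersurface on which $\nu^2ds^2$ is complete is a
hyperplane} (Corollary \ref{cor:weak}). This contains the theorem of Cheng
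and Yau both for complete and for closed hypersurfaces.
\item {\it Every space-like solution of \eqref{eq:zmc} on a Euclidean
ball of radius $R$ satisfies $|D^2u|\le C_n/R$ at the center}
(Corollary \ref{cor:hess}). No lower bound for $B$ is assumed.
\item {\it Area maximizing hypersurfaces are locally of class $C^{1,1}$}
(Theorem \ref{thm:reg}), and need not be of class $C^2$. Bartnik and
Simon \cite{BS} proved that they are smooth away from their light rays.
Integral estimates for second derivatives, for much more general mean
curvatures, are given in \cite{BIMM}.
\item {\it The question in \cite{AHUY} has an affirmative answer for all
$n$} (Theorem \ref{thm:mixed}). We need only $C^2$-differentiability, and
the entire graph can be replaced by any properly immersed hypersurface.
\end{itemize}
In the last section we return to $n=2$. There we show that entire graphs
of mixed type over a time-like plane do not exist, which settles a
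question of Komatsu and Umehara \cite{KU}.

The proof of \eqref{eq:main} uses several known devices. Dividing $|A|$
by a positive Jacobi field goes back to work on minimal graphs
\cite{SSY,EH}, and changing the metric by such a field goes back to
Fischer-Colbrie \cite{FC}. In our situation the leading terms in the
Laplacian of $\log(|A|/\nu)$ cancel, so these devices alone give no
estimate. We recover a coercive term by adding to $|A|^2$ a small
multiple of $|\nabla\log\nu|^2$, the quantity that appears in the
gradient estimate of \cite{CY2}.

\section{Preliminaries}

The space $\R^{n+1}_1$ has the metric $\inner{\,}{}=-dt^2+|dx|^2$.
We write $D$ and $\Delta_0$ for the gradient and the Laplacian of $\R^n$.
Then \eqref{eq:zmc} is equivalent to
\begin{equation}\label{eq:transport}
 Du\cdot DB=2B\,\Delta_0u .
\end{equation}

\begin{definition}
Let $f:M^n\to\R^{n+1}_1$ be a $C^2$-immersion of a connected manifold.
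Near each point that is not time-like, $f$ is a graph $t=u(x)$. We say
that $f$ has {\it zero mean curvature} if these local graphs satisfy
\eqref{eq:zmc} and the mean curvature vanishes at the time-like points.
A light-like point is {\it degenerate} if $DB=0$ there, and
{\it non-degenerate} otherwise. If all points are space-like, then $f$ is
called a {\it maximal hypersurface}.
\end{definition}

A maximal hypersurface is real analytic, by elliptic regularity. Let $N$
be its future-pointing unit normal, and set
$$
 A:=dN,\qquad \nu:=-\inner{N}{\partial_t}\ (\ge1).
$$
The symbols $\nabla$, $\Delta$ and $|\cdot|$, applied to functions and
tensors on $M^n$, refer to the first fundamental form $ds^2$.

\begin{definition}\label{def:weak}
On a maximal hypersurface, we set
$$
 ds_E^2:=\nu^2ds^2 .
$$
We denote by $d(p)\in(0,\infty]$ the infimum of the $ds_E^2$-lengths of
the divergent paths starting at $p$. The hypersurface is
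{\it weakly complete} if $d\equiv\infty$, that is, if $ds^2_E$ is complete.
\end{definition}

If $n=2$ and $(g,\omega)$ is the Weierstrass data, then
$ds^2=(1-|g|^2)^2|\omega|^2$ and $ds^2_E=(1+|g|^2)^2|\omega|^2$, so the
notation agrees with that of \cite{FKKRUY}.

For a graph we have $\nu=B^{-1/2}$. The metric $ds^2$ has the matrix
$(\delta_{ij}-u_iu_j)$, whose inverse is $(\delta_{ij}+u_iu_j/B)$, and the
second fundamental form has the matrix $(\nu u_{ij})$. Hence
\begin{equation}\label{eq:compare}
 ds^2_E\ge|dx|^2\ge\tfrac12(dt^2+|dx|^2),\qquad
 |D^2u|\le\frac{|A|}{\nu},
\end{equation}
and the $ds^2_E$-norm of the differential of a function $h$ is given by
\begin{equation}\label{eq:dual}
 |dh|_E^2=B\,|Dh|^2+(Du\cdot Dh)^2 .
\end{equation}

The following identities are standard.

\begin{fact}[cf.~\cite{C,CY}]\label{fact:id}
On a maximal hypersurface, $A$ is trace-free, $\nabla A$ is totally
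symmetric, and
\begin{gather}
 \Ric(v,v)=|Av|^2\ge0,\qquad
 \tfrac12\Delta|A|^2=|\nabla A|^2+|A|^4,\label{eq:simons}\\
 \Delta\nu=|A|^2\nu,\qquad \nabla\nu=A\nabla t,\qquad
 |\nabla t|^2=\nu^2-1 .\label{eq:jacobi}
\end{gather}
\end{fact}

Throughout the paper we set
$$
 S:=|A|^2,\qquad \phi:=\log\nu,\qquad G:=|\nabla\phi|^2 .
$$
Since $A$ is trace-free, the square of each of its eigenvalues is at most
$(n-1)S/n$. So \eqref{eq:jacobi} yields
\begin{equation}\label{eq:G}
 G\le\frac{n-1}{n}S,\qquad \Delta\phi=S-G\ge\frac Sn .
\end{equation}
For a graph, it follows that
\begin{equation}\label{eq:rootB}
 \bigl|D\sqrt B\bigr|\le\bigl|\nabla\nu^{-1}\bigr|\le\frac{|A|}{\nu}.
\end{equation}

We also need an inequality of Schoen, Simon and Yau \cite{SSY}. We recall
its proof, which does not depend on the ambient space.

\begin{lemma}\label{lem:kato}
Wherever $A\ne0$, we have
$|\nabla A|^2\ge(1+2/n)\bigl|\nabla|A|\bigr|^2$.
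\end{lemma}

\begin{proof}
Let $A_{ijk}$ be the components of $\nabla A$ in an orthonormal basis that
diagonalizes $A$. The Cauchy-Schwarz inequality gives
$|\nabla|A||^2\le\sum_{i,k}A_{iik}^2$. Since
$A_{kkk}=-\sum_{i\ne k}A_{iik}$, we have
$\sum_iA_{iik}^2\le n\sum_{i\ne k}A_{iik}^2$ for each $k$. By the symmetry
of $\nabla A$,
$$
 |\nabla A|^2\ge\sum_k\Bigl(\sum_iA_{iik}^2+2\sum_{i\ne k}A_{iik}^2\Bigr)
 \ge\Bigl(1+\frac2n\Bigr)\sum_{i,k}A_{iik}^2 .\qedhere
$$
\end{proof}

\begin{example}[The elliptic catenoid]\label{ex:cat}
The radial function on $\R^n\setminus\{0\}$ with
$u'(r)=(1+r^{2n-2})^{-1/2}$ defines a maximal hypersurface with a
cone-like singularity. It satisfies
$$
 \nu=r^{1-n}\sqrt{1+r^{2n-2}},\qquad |A|=\sqrt{n(n-1)}\,r^{-n},\qquad d=r .
$$
Thus $d\,|A|/\nu\to\sqrt{n(n-1)}$ as $r\to0$, while $\nu\to\infty$. So the
power of $\nu$ in \eqref{eq:main} cannot be lowered.
\end{example}

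\section{The curvature estimate}

This section is devoted to the following theorem. The constant is not
optimized.

\begin{theorem}\label{thm:main}
Every maximal hypersurface $f:M^n\to\R^{n+1}_1$ $(n\ge2)$ satisfies
$$
 \frac{|A|(p)}{\nu(p)}\le\frac{C_n}{d(p)}\qquad(p\in M^n),
$$
where $C_n:=6400\,n^5$.
\end{theorem}

We set
\begin{equation}\label{eq:Phi}
 \kappa:=\frac1{36n},\qquad P:=S+\kappa G,\qquad
 \Phi:=\frac{\sqrt P}{\nu}.
\end{equation}
By \eqref{eq:G}, we have $G\le S\le P\le2S$. The key step is a
differential inequality for $\Phi$.

\begin{proposition}\label{prop:key}
Wherever $A\ne0$, the function $\psi:=\log\Phi$ satisfies
\begin{equation}\label{eq:key}
 \Delta\psi+(n+1)|\nabla\psi|^2\ge c\,\nu^2\Phi^2,\qquad
 c:=\frac1{288\,n^4}.
\end{equation}
\end{proposition}

\begin{proof}
We abbreviate
$$
 \mu:=1+\frac2n\ (\le2),\qquad a:=\bigl|\nabla|A|\bigr|,\qquad
 b:=|\nabla^2\phi|,\qquad Y:=\frac{\nabla P}{2P}=\nabla\psi+\nabla\phi .
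$$
Bochner's formula, $\Ric\ge0$ and \eqref{eq:G} give
$$
 \tfrac12\Delta G\ge b^2+\inner{\nabla\phi}{\nabla S-\nabla G}.
$$
Since $\nabla S=2PY-\kappa\nabla G$ and $|\nabla G|\le2\sqrt G\,b$, we have
\begin{align*}
 \inner{\nabla\phi}{\nabla S-\nabla G}
 &=2P\inner{\nabla\phi}{Y}-(1+\kappa)\inner{\nabla\phi}{\nabla G}\\
 &\ge-P(G+|Y|^2)-4Gb\\
 &\ge-P(G+|Y|^2)-\tfrac14b^2-16G^2 .
\end{align*}
Together with \eqref{eq:simons} and Lemma \ref{lem:kato}, this yields
\begin{equation}\label{eq:DP}
 \tfrac12\Delta P\ge
 \Bigl(\mu a^2+\frac\kappa4b^2\Bigr)+S^2+\frac\kappa2b^2
 -\kappa P(G+|Y|^2)-16\kappa G^2 .
\end{equation}
We estimate the first three terms on the right.

First, $P|Y|\le\sqrt S\,a+\kappa\sqrt G\,b$. By the Cauchy-Schwarz
inequality,
$$
 P^2|Y|^2\le\Bigl(\frac S\mu+4\kappa G\Bigr)
 \Bigl(\mu a^2+\frac\kappa4b^2\Bigr)
 \le P\Bigl(\frac1\mu+4\kappa\Bigr)\Bigl(\mu a^2+\frac\kappa4b^2\Bigr).
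$$
Since $(\mu^{-1}+4\kappa)^{-1}\ge\mu-4\kappa\mu^2\ge\mu-16\kappa$, we get
$$
 \mu a^2+\frac\kappa4b^2\ge(\mu-16\kappa)P|Y|^2 .
$$
Second,
$$
 S^2=(P-\kappa G)^2\ge P(P-2\kappa G)=P(S-\kappa G).
$$
Third, \eqref{eq:G} implies
$$
 \frac\kappa2b^2\ge\frac{\kappa(\Delta\phi)^2}{2n}
 \ge\frac{\kappa S^2}{2n^3}\ge\frac{\kappa P^2}{8n^3}=cP^2 .
$$
Substituting these into \eqref{eq:DP} and using $G^2\le PG$, we obtain
$$
 \frac{\Delta P}{2P}\ge(\mu-17\kappa)|Y|^2+S-18\kappa G+cP .
$$
Since $\psi=\frac12\log P-\phi$ and $17\kappa<18\kappa=1/(2n)$, it follows
that
\begin{align*}
 \Delta\psi&=\frac{\Delta P}{2P}-2|Y|^2-S+G\\
 &\ge\Bigl(1-\frac1{2n}\Bigr)G-\Bigl(1-\frac3{2n}\Bigr)|Y|^2+cP .
\end{align*}
Finally,
$$
 |Y|^2\le\Bigl(1+\frac1n\Bigr)G+(n+1)|\nabla\psi|^2,\qquad
 0<\Bigl(1-\frac3{2n}\Bigr)\Bigl(1+\frac1n\Bigr)\le1-\frac1{2n}.
$$
Hence $\Delta\psi\ge cP-(n+1)|\nabla\psi|^2$, which is \eqref{eq:key}.
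\end{proof}

\begin{remark}
For $\kappa=0$, the terms $S$ coming from \eqref{eq:simons} and from
\eqref{eq:jacobi} cancel, and only a multiple of $G$ is left. For $n=2$
we have $G=(1-\nu^{-2})S/2$. For $n\ge3$, however, $G$ can vanish at a
point where both $S$ and $\nu$ are large. The term $\kappa G$ in
\eqref{eq:Phi} is included to handle such points.
\end{remark}

We shall localize \eqref{eq:key} using the distance function of $ds^2_E$.
No lower bound for the Ricci curvature of $ds^2_E$ is needed, because of
the following lemma.

\begin{lemma}\label{lem:lap}
Let $\gamma:[0,l]\to M^n$ be a unit speed geodesic of $ds^2_E$ along which
$|A|/\nu\le\Lambda$. Let $r$ be a smooth function on a neighborhood of
$\gamma((0,l])$ such that $|dr|_E=1$, and suppose that its
$ds^2_E$-gradient along $\gamma$ is $\gamma'$. Then
$$
 \Delta r\le\nu^2\Bigl(\frac{2n}{l}+(2n+1)\Lambda\Bigr)
 \qquad\text{at }\gamma(l).
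$$
\end{lemma}

\begin{proof}
We have $|\nabla r|^2=\nu^2$ and $\gamma'=\nu^{-2}\nabla r$. Set
$m:=\nu^{-2}\Delta r$, and denote the derivative along $\gamma$ by a
prime. By Bochner's formula and $\Ric\ge0$,
$$
 \nu^2(S+G)=\tfrac12\Delta\nu^2
 \ge\frac{(\Delta r)^2}{n}+\inner{\nabla r}{\nabla\Delta r}
 =\nu^4\Bigl(\frac{m^2}{n}+m'\Bigr)+2\nu^2m\inner{\nabla r}{\nabla\phi}.
$$
Along $\gamma$ we have $G\le S\le\Lambda^2\nu^2$, and so
$|\inner{\nabla r}{\nabla\phi}|\le\Lambda\nu^2$. Therefore
$$
 m'+\frac{m^2}{n}\le2\Lambda^2+2\Lambda|m|
 \le(2n+2)\Lambda^2+\frac{m^2}{2n}.
$$
With $K:=(2n+1)\Lambda$, this gives $2n\,m'\le K^2-m^2$. We may assume that
$m(l)>K$. Since $m$ is decreasing wherever it exceeds $K$, we have $m>K$ on
all of $(0,l]$. There $2n\,m'\le-(m-K)^2$, that is,
$\bigl((m-K)^{-1}\bigr)'\ge1/(2n)$. Integrating, we get $m(l)-K\le2n/l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
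We may assume that $A(p)\ne0$. Fix $0<R<d(p)$, and let $r$ be the
$ds^2_E$-distance from $p$. As in the Hopf-Rinow theorem, the ball
$\{r\le R\}$ is compact, and each of its points is joined to $p$ by a
minimizing geodesic. Let $q$ be a maximum point of $(R^2-r^2)\Phi$ on this
ball, and set
$$
 l:=r(q)\ (<R),\qquad \Lambda:=\Phi(q)\ (>0).
$$
By the choice of $q$,
\begin{equation}\label{eq:inner}
 |A|/\nu\le\Phi\le\Lambda\qquad\text{on }\{r\le l\}.
\end{equation}

We claim that there is a smooth function $\eta\le R^2-r^2$ near $q$ such
that, at $q$,
\begin{equation}\label{eq:eta}
 \eta=R^2-l^2,\qquad |\nabla\eta|^2\le4R^2\nu^2,\qquad
 -\Delta\eta\le\nu^2\bigl(8n+2+(4n+2)R\Lambda\bigr).
\end{equation}
If $q=p$, we take $\eta:=R^2-r^2$, which satisfies $\nabla\eta=0$ and
$-\Delta\eta=2n\nu^2$ at $p$. If $q\ne p$, we use Calabi's device
\cite{C2}. Let $\gamma:[0,l]\to M^n$ be a minimizing $ds^2_E$-geodesic
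from $p$ to $q$, and let $\bar r$ be $l/2$ plus the $ds^2_E$-distance from
$\gamma(l/2)$. Then $\bar r\ge r$, with equality at $q$. Since $\gamma$ is
minimizing on $[0,l]$, the arc $\gamma((l/2,l])$ contains no cut point of
$\gamma(l/2)$, so $\bar r$ is smooth near this arc. By \eqref{eq:inner} and
Lemma \ref{lem:lap},
$$
 \Delta\bar r\le\nu^2\Bigl(\frac{4n}{l}+(2n+1)\Lambda\Bigr)
 \qquad\text{at }q.
$$
Then $\eta:=R^2-\bar r^2$ satisfies \eqref{eq:eta}, because
$-\Delta\eta=2\nu^2+2l\Delta\bar r$ at $q$.

The function $\psi+\log\eta$ has a local maximum at $q$. So, at $q$,
$$
 \nabla\psi=-\frac{\nabla\eta}{\eta},\qquad
 \Delta\psi\le-\frac{\Delta\eta}{\eta}+\frac{|\nabla\eta|^2}{\eta^2},
$$
and Proposition \ref{prop:key} yields
$$
 c\,\nu^2\Lambda^2\le-\frac{\Delta\eta}{\eta}
 +(n+2)\frac{|\nabla\eta|^2}{\eta^2}.
$$
We multiply by $\eta^2/(\nu^2R^2)$ and set $Z:=\eta(q)\Lambda/R$. By
\eqref{eq:eta} and $\eta\le R^2$,
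$$
 cZ^2\le12n+10+(4n+2)Z .
$$
Hence either $Z\le1$ or $Z\le(16n+12)/c\le22n\cdot288n^4$. In both cases
$Z\le C_n$. By the choice of $q$,
$$
 R\,\frac{|A|(p)}{\nu(p)}\le R\,\Phi(p)\le Z\le C_n .
$$
Letting $R\to d(p)$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:weak}
A weakly complete maximal hypersurface in $\R^{n+1}_1$ is a space-like
hyperplane.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} gives $A=0$. Then $\nu$ is constant, so $ds^2$ is
complete and the image is a whole hyperplane.
\end{proof}

Since $ds^2_E\ge ds^2$, complete maximal hypersurfaces are weakly
complete. By \eqref{eq:compare}, so are properly immersed ones.

\begin{corollary}\label{cor:hess}
Let $u$ be a $C^2$-solution of \eqref{eq:zmc} with $|Du|<1$ on a domain
$\Omega\subset\R^n$. Then
\begin{equation}\label{eq:hess}
 |D^2u|(x)\le\frac{C_n}{\dist(x,\partial\Omega)},\qquad
 \Bigl|D\sqrt{1-|Du|^2}\Bigr|(x)\le\frac{C_n}{\dist(x,\partial\Omega)},
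\end{equation}
where $\dist$ is the Euclidean distance.
\end{corollary}

\begin{proof}
By \eqref{eq:compare}, we have $d(x)\ge\dist(x,\partial\Omega)$. Now
combine Theorem \ref{thm:main} with \eqref{eq:compare} and
\eqref{eq:rootB}.
\end{proof}

\section{Regularity of area maximizing hypersurfaces}

A locally Lipschitz function $u$ on a domain $\Omega\subset\R^n$ with
$|Du|\le1$ almost everywhere is called {\it area maximizing} if, for each
open ball $U$ with $\bar U\subset\Omega$, it maximizes
\begin{equation}\label{eq:area}
 \int_U\sqrt{1-|Dw|^2}\,dx
\end{equation}
among the $1$-Lipschitz functions $w$ with $w=u$ on $\partial U$. Its
graph may contain light-like segments, along which the ellipticity of
\eqref{eq:zmc} degenerates. We use the following results of Bartnik and
Simon \cite[Sections 1 and 4]{BS}.

\begin{fact}\label{fact:BS}
Let $U$ be an open ball. For each $1$-Lipschitz function $h$ on
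$\partial U$, there is a unique maximizer $u_h$ of \eqref{eq:area} with
boundary values $h$, and
$$
 \sup_U|u_h-u_k|\le\sup_{\partial U}|h-k| .
$$
If $|h(x)-h(y)|<|x-y|$ for all distinct $x,y\in\partial U$, then $u_h$ is
a smooth solution of \eqref{eq:zmc} with $|Du_h|<1$ in $U$.
\end{fact}

\begin{theorem}\label{thm:reg}
Let $u$ be area maximizing on a domain $\Omega\subset\R^n$. Then $u$ is
locally of class $C^{1,1}$, the function $\sqrt{1-|Du|^2}$ is locally
Lipschitz, and \eqref{eq:hess} holds almost everywhere.
\end{theorem}

\begin{proof}
Fix $x\in\Omega$ and $0<\epsilon<R<\dist(x,\partial\Omega)$. Let $U$ be
the ball of radius $R$ about $x$, and let $u_j$ be the maximizer on $U$
with boundary values $(1-1/j)u$. By Fact \ref{fact:BS}, the $u_j$ are
smooth space-like solutions and converge uniformly to $u$. By Corollary
\ref{cor:hess}, both $Du_j$ and $\sqrt{1-|Du_j|^2}$ have Lipschitz
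constant at most $C_n/(R-\epsilon)$ on the ball of radius $\epsilon$ about
$x$. By the Arzel\`a-Ascoli theorem, $Du_j\to Du$ uniformly on this ball,
and the limits obey the same Lipschitz bounds. We then let $\epsilon\to0$
and $R\to\dist(x,\partial\Omega)$.
\end{proof}

In particular, an entire area maximizing function is affine, as proved by
Ecker \cite{E}. The regularity in Theorem \ref{thm:reg} is optimal.

\begin{example}\label{ex:C11}
On the disk $U$ of radius $1/2$ about $(x_1,x_2)=(0,1)$, set
$$
 u:=\begin{cases}\sqrt{x_2^2+\sin^2x_1}&(x_1\ge0),\\
 x_2&(x_1\le0).\end{cases}
$$
On $U_+:=U\cap\{x_1>0\}$, this is a piece of the hyperbolic catenoid
\cite{K}, a space-like solution of \eqref{eq:zmc}. The function $u$ is
$1$-Lipschitz but not of class $C^2$, since $u_{11}$ jumps from $0$ to
$1/x_2$ across $x_1=0$.

To see that $u$ is area maximizing, let $w$ be a $1$-Lipschitz function
with $w=u$ on $\partial U$. Along each vertical chord in $\{x_1\le0\}$,
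the boundary values force $w=x_2$. So $w=u$ outside $U_+$. The function
$w_\epsilon:=\max\{w-\epsilon,\min\{u,w+\epsilon\}\}$ is $1$-Lipschitz and
equals $u$ outside a compact subset of $U_+$. Since \eqref{eq:area} is
concave and $u$ is a space-like critical point on $U_+$, the area of
$w_\epsilon$ is at most that of $u$. Letting $\epsilon\to0$, we get the
same for $w$. Adding dummy variables gives such an example for each $n$.
\end{example}

\section{Entire graphs of mixed type}

We call an immersion into $\R^{n+1}_1$ {\it $E$-complete} if the pull-back
of the Euclidean metric $dt^2+|dx|^2$ is complete. Every proper immersion
is $E$-complete. In particular, so is every entire graph over a
space-like, light-like or time-like hyperplane.

\begin{theorem}\label{thm:mixed}
Let $f:M^n\to\R^{n+1}_1$ be an $E$-complete zero mean curvature
$C^2$-immersion whose image is not a hyperplane. Then each connected
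component of the set of space-like points has a non-degenerate light-like
point on its boundary.
\end{theorem}

To apply Theorem \ref{thm:main}, we show that degenerate light-like points
lie at infinite distance with respect to $ds^2_E$. The first step of the
proof is the line theorem of Klyachin \cite{Kl} and Umehara and Yamada
\cite{UY2}, which we prove here for $C^2$-solutions.

\begin{lemma}\label{lem:deg}
Let $u$ be a $C^2$-solution of \eqref{eq:zmc} near $0\in\R^n$, and suppose
that $0$ is a degenerate light-like point. Set $e:=Du(0)$, and let $\rho$
be the Euclidean distance from the line $\R e$. Then the points of this
line near $0$ are degenerate light-like points, and there is a constant
$C$ such that
\begin{equation}\label{eq:logrho}
 |d\log\rho|_E\le C
\end{equation}
at all space-like points near $0$. In particular, a path of space-like
points converging to $0$ has infinite $ds^2_E$-length.
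\end{lemma}

\begin{proof}
Let $\sigma_\tau$ ($|\tau|\le\delta$) be the local flow of the
$C^1$-vector field $Du$. By \eqref{eq:transport}, for small $\delta$ and
for $x$ near $0$,
\begin{equation}\label{eq:flow}
 B(\sigma_\tau(x))=B(x)J(\tau,x),\qquad
 J(\tau,x):=\exp\int_0^\tau2(\Delta_0u)(\sigma_s(x))\,ds\in[\tfrac12,2].
\end{equation}
Since $B(x)=o(|x|)$ and $\sigma_\tau$ is a local $C^1$-diffeomorphism,
both $B$ and $DB$ vanish at $\sigma_\tau(0)$. The acceleration of a flow
line is $(D^2u)Du=-DB/2$. Therefore $\sigma_\tau(0)=\tau e$ and
$Du(\tau e)=e$, which proves the first assertion.

It follows that $v:=u-u(0)-e\cdot x$ and $Dv$ vanish on this segment.
Since $v$ is of class $C^2$, we have
$$
 v=O(\rho^2),\qquad Dv=O(\rho)
$$
near the segment $\{\tau e\,;\,|\tau|\le\delta/2\}$. As $\sigma_\tau$ is
Lipschitz and moves the line along itself, we also have
$\rho(\sigma_\tau(x))=O(\rho(x))$ for $0\le\tau\le\delta/2$ and $x$ near
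$0$. Since $B=-2e\cdot Dv-|Dv|^2$,
$$
 \frac{d}{d\tau}v(\sigma_\tau(x))=Dv\cdot(e+Dv)=\frac{|Dv|^2-B}{2}.
$$
Integrating over $[0,\delta/2]$ and using \eqref{eq:flow}, we get
$B(x)=O(\rho(x)^2)$. At a space-like point we have $\rho>0$, $|D\rho|=1$
and $e\cdot D\rho=0$. So \eqref{eq:dual} gives
$$
 |d\rho|_E^2=B+(Dv\cdot D\rho)^2=O(\rho^2).
$$
This proves \eqref{eq:logrho}. The last assertion follows, because
$\log\rho\to-\infty$ along the path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Let $\Omega$ be a component of the set of space-like points, and suppose
that all points of $\partial\Omega$ are degenerate. Suppose that $\Omega$
contains a divergent path of finite $ds^2_E$-length. By
\eqref{eq:compare}, its Euclidean length is finite, so it converges in
$M^n$ to a point of $\partial\Omega$. This contradicts Lemma
\ref{lem:deg}. Hence $f|_\Omega$ is weakly complete, and $f(\Omega)$ is a
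space-like hyperplane by Corollary \ref{cor:weak}. By continuity, each
point of $\partial\Omega$ would be space-like. So $\partial\Omega$ is
empty and $\Omega=M^n$, contrary to the assumption.
\end{proof}

For graphs, we also obtain a bound on the distance to the points of type
change.

\begin{corollary}\label{cor:graph}
Let $u$ be a $C^2$-solution of \eqref{eq:zmc} on $\R^n$, and let $\Gamma$
be the set of its non-degenerate light-like points. Then
$$
 |D^2u|(x)\le\frac{C_n}{\dist(x,\Gamma)}
$$
at each space-like point $x$. If $u$ has a space-like point and $\Gamma$
is empty, then $u$ is affine.
\end{corollary}

\begin{proof}
As in the preceding proof, a divergent path of finite $ds^2_E$-length in
the space-like component containing $x$ converges to a point of $\Gamma$.
So $d(x)\ge\dist(x,\Gamma)$ by \eqref{eq:compare}, and Theorem
\ref{thm:main} applies. The last assertion is a case of Theorem
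\ref{thm:mixed}.
\end{proof}

In Theorem \ref{thm:mixed}, one cannot conclude that all boundary points
are non-degenerate.

\begin{example}\label{ex:rot}
In $\R^4_1$, set $s:=t-x_3$ and $v:=(t+x_3)/2$. Consider an entire graph
$v=F(s,x_1,x_2)$ over a light-like hyperplane, and set
$$
 W:=2F_s+F_1^2+F_2^2,
$$
which is the squared Lorentzian norm of the gradient of $F-v$. The graph
is space-like where $W<0$. It has zero mean curvature if and only if
(cf.~\cite{BH})
\begin{equation}\label{eq:lc}
 W_s+F_1W_1+F_2W_2=2W(F_{11}+F_{22}).
\end{equation}
For a real constant $\lambda$, we set
$$
 \xi+\imag\eta:=e^{-\imag\lambda s}(x_1+\imag x_2),\qquad
 F:=\frac{\xi^2-\eta^2}{2}.
$$
Then $F_{11}+F_{22}=0$ and $W=\xi^2+\eta^2+4\lambda\xi\eta$. The left-hand
side of \eqref{eq:lc} equals
$$
 (\xi+\lambda\eta)W_\xi-(\eta+\lambda\xi)W_\eta
 =(2-4\lambda^2)(\xi^2-\eta^2).
$$
So $\lambda=1/\sqrt2$ gives a real analytic solution, for which $W$ is an
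indefinite quadratic form in $(\xi,\eta)$. Its space-like part has two
components. The complete line $x_1=x_2=v=0$ consists of degenerate
light-like points and lies on the boundary of both.
\end{example}

For $n=2$, it is asked in \cite[Question 2]{AUY} whether an entire
solution of \eqref{eq:zmc} of mixed type can have degenerate light-like
points. Example \ref{ex:rot} is not a graph over a space-like hyperplane,
and our results leave the following analogue open.

\medskip\noindent
{\bf Problem.} {\it For $n\ge3$, can a solution of \eqref{eq:zmc} on
$\R^n$ have both a space-like point and a degenerate light-like point?}

\section{Entire graphs over a time-like plane}

For $n=2$, the space-like part can be reflected across the non-degenerate
light-like points, and Lemma \ref{lem:deg} then gives more information.
We use the following result, which goes back to Gu and Klyachin.

\begin{fact}[{\cite[Theorem 2.19]{F}}]\label{fact:fold}
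Near a non-degenerate light-like point of a $C^\infty$-surface of zero
mean curvature in $\R^3_1$, the closure of the space-like part is
parametrized homeomorphically by $\zeta\mapsto\Re\gamma(\zeta)$
$(\Im\zeta\ge0)$. Here $\gamma$ is the holomorphic extension of a real
analytic regular null curve.
\end{fact}

\begin{theorem}\label{thm:gauss}
Let $f:M^2\to\R^3_1$ be an $E$-complete zero mean curvature
$C^\infty$-immersion whose image is not a plane, and let $\Omega$ be a
component of the set of space-like points. Then the unit normal $N$ of
$f|_\Omega$ omits at most two points of the hyperbolic plane.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the set of non-degenerate light-like points in
$\partial\Omega$. It is non-empty by Theorem \ref{thm:mixed}. By Fact
\ref{fact:fold}, $\Omega\cup\Gamma$ is a bordered Riemann surface. Let
$\hat\Omega$ be its double, and let $I$ be the anti-holomorphic involution
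of $\hat\Omega$. Since $\Re\gamma(\bar\zeta)=\Re\gamma(\zeta)$, the map $f$
extends to a maxface on $\hat\Omega$, in the sense of \cite{UY}, with
$f\circ I=f$. Its Weierstrass data $(g,\omega)$ satisfies
$g\circ I=1/\bar g$. We may assume that $|g|<1$ on $\Omega$, where $g$
represents $N$ in the Poincar\'e disk. Since $|g|=1$ on $\Gamma$, the
function $g$ is not constant. The metric $ds^2_E=(1+|g|^2)^2|\omega|^2$ is
positive definite on $\hat\Omega$ and invariant under $I$.

This metric is complete. Indeed, a divergent path of finite length in
$\hat\Omega$ would project to a divergent path of finite length in
$\Omega\cup\Gamma$. By \eqref{eq:compare}, the latter converges in $M^2$,
and the limit must be a degenerate light-like point. This is impossible,
because \eqref{eq:logrho} extends by continuity to the points of $\Gamma$
near the limit.

Thus $(g,\omega)$ defines, on the universal covering of $\hat\Omega$, a
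complete non-flat minimal surface in the Euclidean $3$-space with Gauss
map $g$. By Fujimoto's theorem \cite{Fu}, $g$ omits at most four points
of the Riemann sphere. If $g|_\Omega$ omits a point $z$ of the open unit
disk, then $g$ omits both $z$ and $1/\bar z$ on $\hat\Omega$. So there are
at most two such points $z$.
\end{proof}

\begin{corollary}\label{cor:T}
There is no $C^\infty$ zero mean curvature entire graph of mixed type over
a time-like plane in $\R^3_1$. More precisely, let $h(t,x)$ be a
$C^\infty$-solution on $\R^2$ of the Born-Infeld equation
$$
 (1-h_t^2)h_{xx}+2h_th_xh_{tx}-(1+h_x^2)h_{tt}=0 .
$$
If $h_t^2>1+h_x^2$ at one point, then $h$ is affine.
\end{corollary}

\begin{proof}
The graph $y=h(t,x)$ in $(\R^3_1;t,x,y)$ is $E$-complete, has zero mean
curvature, and has a space-like point. It is transversal to $\partial_y$,
so $N$ omits the whole geodesic $\inner{N}{\partial_y}=0$ of the hyperbolic
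plane. By Theorem \ref{thm:gauss}, the graph is a plane.
\end{proof}

\begin{remark}
Corollary \ref{cor:T} is special to $n=2$. The hypersurface
$t=x_1\tanh x_2$ in $\R^{n+1}_1$ ($n\ge3$) is of mixed type, and it meets
each line with the space-like direction $\partial_t+2\partial_{x_3}$
transversally and exactly once. So it is an entire graph over a time-like
hyperplane.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHUY}
S.~Akamine, A.~Honda, M.~Umehara and K.~Yamada,
{\it Bernstein-type theorem for zero mean curvature hypersurfaces without
time-like points in Lorentz-Minkowski space}, arXiv:1907.01754.

\bibitem{AUY}
S.~Akamine, M.~Umehara and K.~Yamada,
{\it Improvement of the Bernstein-type theorem for space-like zero mean
curvature graphs in Lorentz-Minkowski space using fluid mechanical
duality}, Proc. Amer. Math. Soc. Ser. B {\bf 7} (2020), 17--27.

\bibitem{BS}
R.~Bartnik and L.~Simon,
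{\it Spacelike hypersurfaces with prescribed boundary values and mean
curvature}, Comm. Math. Phys. {\bf 87} (1982), 131--152.

\bibitem{BH}
M.~Bordemann and J.~Hoppe,
{\it The dynamics of relativistic membranes. Reduction to 2-dimensional
fluid dynamics}, Phys. Lett. B {\bf 317} (1993), 315--320.

\bibitem{BIMM}
J.~Byeon, N.~Ikoma, A.~Malchiodi and L.~Mari,
{\it Existence and regularity for prescribed Lorentzian mean curvature
hypersurfaces, and the Born-Infeld model}, Ann. PDE {\bf 10} (2024).

\bibitem{C2}
E.~Calabi,
{\it An extension of E.~Hopf's maximum principle with an application to
Riemannian geometry}, Duke Math. J. {\bf 25} (1958), 45--56.

\bibitem{C}
E.~Calabi,
{\it Examples of Bernstein problems for some nonlinear equations},
Proc. Sympos. Pure Math. {\bf 15}, Amer. Math. Soc., 1970, 223--230.

\bibitem{CY2}
S.-Y.~Cheng and S.-T.~Yau,
{\it Differential equations on Riemannian manifolds and their geometric
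applications}, Comm. Pure Appl. Math. {\bf 28} (1975), 333--354.

\bibitem{CY}
S.-Y.~Cheng and S.-T.~Yau,
{\it Maximal space-like hypersurfaces in the Lorentz-Minkowski spaces},
Ann. of Math. {\bf 104} (1976), 407--419.

\bibitem{E}
K.~Ecker,
{\it Area maximizing hypersurfaces in Minkowski space having an isolated
singularity}, Manuscripta Math. {\bf 56} (1986), 375--397.

\bibitem{EH}
K.~Ecker and G.~Huisken,
{\it A Bernstein result for minimal graphs of controlled growth},
J. Differential Geom. {\bf 31} (1990), 397--400.

\bibitem{FC}
D.~Fischer-Colbrie,
{\it On complete minimal surfaces with finite Morse index in three
manifolds}, Invent. Math. {\bf 82} (1985), 121--132.

\bibitem{FKKRUY}
S.~Fujimori, Y.~Kawakami, M.~Kokubu, W.~Rossman, M.~Umehara and K.~Yamada,
{\it Entire zero-mean curvature graphs of mixed type in Lorentz-Minkowski
3-space}, Q. J. Math. {\bf 67} (2016), 801--837; arXiv:1511.07954.

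\bibitem{F}
S.~Fujimori, Y.~W.~Kim, S.-E.~Koh, W.~Rossman, H.~Shin, M.~Umehara,
K.~Yamada and S.-D.~Yang,
{\it Zero mean curvature surfaces in Lorentz-Minkowski 3-space and
2-dimensional fluid mechanics}, Math. J. Okayama Univ. {\bf 57} (2015),
173--200.

\bibitem{Fu}
H.~Fujimoto,
{\it On the number of exceptional values of the Gauss maps of minimal
surfaces}, J. Math. Soc. Japan {\bf 40} (1988), 235--247.

\bibitem{Kl}
V.~A.~Klyachin,
{\it Zero mean curvature surfaces of mixed type in Minkowski space},
Izv. Math. {\bf 67} (2003), 209--224.

\bibitem{K}
O.~Kobayashi,
{\it Maximal surfaces in the 3-dimensional Minkowski space $L^3$},
Tokyo J. Math. {\bf 6} (1983), 297--309.

\bibitem{KU}
T.~Komatsu and M.~Umehara,
{\it Examples of entire zero-mean curvature graphs of mixed-type in
Lorentz-Minkowski space via Konderak's formulas}, arXiv:2505.21869.

\bibitem{O}
R.~Osserman, {\it A Survey of Minimal Surfaces}, 2nd ed., Dover, 1986.

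\bibitem{SSY}
R.~Schoen, L.~Simon and S.-T.~Yau,
{\it Curvature estimates for minimal hypersurfaces},
Acta Math. {\bf 134} (1975), 275--288.

\bibitem{UY}
M.~Umehara and K.~Yamada,
{\it Maximal surfaces with singularities in Minkowski space},
Hokkaido Math. J. {\bf 35} (2006), 13--40.

\bibitem{UY2}
M.~Umehara and K.~Yamada,
{\it Hypersurfaces with light-like points in a Lorentzian manifold},
J. Geom. Anal. {\bf 29} (2019), 3405--3437.

\end{thebibliography}
\end{document}
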